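\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fpt}{\textnormal{\textsf{FPT}}}
\newcommand{\wone}{\textnormal{\textsf{W[1]}}}
\newcommand{\hypoeth}{\textnormal{\textsf{ETH}}}
\DeclareRobustCommand{\Clique}{\textnormal{\textsc{Clique}}}
\DeclareRobustCommand{\SetCover}{\textnormal{\textsc{SetCover}}}
\DeclareRobustCommand{\CSP}{\textnormal{\textsc{CSP}}}
\DeclareRobustCommand{\SAT}{\textnormal{\textsc{SAT}}}

\title{An Elementary Proof of Almost Optimal\\
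FPT Inapproximability for $k$-\SetCover{}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guruswami and Ren (2026) proved that it is $\wone$-hard to tell whether a
\SetCover{} instance with $n$ sets has a cover of size $k$ or needs more than
$\frac{\log n}{\log\log n}$ sets, and that \hypoeth{} excludes time
$f(k)n^{o(k/\log k)}$ for this task. Their proof imports two tools: explicit
perfect hash families, and a lower bound for sparse 2-\CSP{} that rests on
routing in expanders. We prove both results without either tool.

\smallskip
We keep their idea of writing a clause for each small unsatisfiable instance,
but shrink the labels simply by taking remainders modulo an integer. The
$\wone$-hardness then follows from \Clique{} and one fact: a positive integer
$D$ has a non-divisor of size $O(\log 2D)$. For the running-time bound, we
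read a sparse 2-\CSP{} off the recursion tree of merge sort.
\end{abstract}

\begin{quotation}\small
\noindent\textbf{AI Disclosure.}
This note was written by an AI model and has not been refereed.
\end{quotation}

\section{Introduction}\label{sec:intro}

In \SetCover{} one is given $n$ subsets of a universe $U$ and wants to cover
$U$ with as few of them as possible. Greedy selection comes within a factor
$1+\ln|U|$ of the optimum~\cite{johnson}, and improving this to
$(1-\varepsilon)\ln|U|$ is $\mathsf{NP}$-hard~\cite{feige98,ds14}.

One may hope to do better when a cover of small size $k$ is promised and the
algorithm is allowed fixed-parameter tractable (FPT) time, that is,
$f(k)n^{O(1)}$ for a computable $f$. Assuming $\wone\ne\fpt$, Chen and
Lin~\cite{cl16} excluded constant factors, and Karthik, Laekhanukit, and
Manurangsi~\cite{klm19} and Lin~\cite{lin19} excluded factors of the form
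$(\log n)^{1/\operatorname{poly}(k)}$. In 2026, three independent works
reached $\Omega_k(\log n/\log\log n)$. Guruswami and Ren~\cite{GR26} compress
the alphabet of a 2-\CSP{} by perfect hashing and enumerate the small
unsatisfiable instances over the new alphabet. Lin and Zheng~\cite{LZ26} apply
a similar enumeration to \textsc{LabelCover} instances, taken
from~\cite{klm19} or built from \textsc{VectorSum} by linear hashing. The
third work, by Karthik, is cited in both papers; we have not seen it.

The most direct of the proofs we know is that of~\cite{GR26}, and it has two
substantial ingredients. The first is an explicit perfect hash family with
range $[2h]$ and size $2^{O(h)}\log n$~\cite{ayz}, which builds on the
multilevel schemes of~\cite{fks,ss90}. The second is Marx's lower bound for
sparse 2-\CSP{}~\cite{marx10} in the version of~\cite{kmps}, which uses
explicit expanders and the Leighton--Rao routing theorem.

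\begin{question}
Does near-logarithmic hardness of $k$-\SetCover{} need either ingredient?
\end{question}

\paragraph{Our results.}
It needs neither. We prove the two theorems below, citing only the standard
starting points for their hypotheses: the $\wone$-hardness of \Clique{} for
the first, and the sparsification lemma for the second. In both theorems
$k\le\log n/\log\log n$, and $|U|\le n^{O(1)}$ with an absolute constant in
the exponent. Table~\ref{tab:comparison} compares the proofs.

\begin{theorem}\label{thm:main}
It is $\wone$-hard to distinguish \SetCover{} instances with $\OPT\le k$ from
those with $\OPT>\frac{\log n}{\log\log n}$. In particular, no FPT algorithm
does so unless $\wone=\fpt$.
\end{theorem}

\begin{theorem}\label{thm:main-eth}
If the same two cases can be distinguished in time $f(k)n^{o(k/\log k)}$ for
some function $f$, then \hypoeth{} is false.
\end{theorem}

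These are Theorems~1.1 and~1.2 of~\cite{GR26} in the form in which they are
proved there, with the same gap and the same running-time bounds. That paper
calls the gap a $\frac{\log n}{\log\log n}$ factor. Strictly, the quotient of
the two thresholds is $\frac{\log n}{k\log\log n}$, there as here. For
Theorem~\ref{thm:main}, Remark~\ref{rem:ratio} replaces the $k$ in this
denominator by an arbitrarily slowly growing function of $k$. Neither proof
removes it altogether.

A refutation of \hypoeth{} has recently been announced; see the discussion
in~\cite[Section~1]{LZ26}. We make no use of it and prove
Theorem~\ref{thm:main-eth} by a direct reduction. Theorem~\ref{thm:main} does
not involve \hypoeth{}.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c}
\textbf{Step} & \textbf{Tool} & \textbf{Reference}\\\hline
Shrinking the labels & perfect hash families & \cite{GR26}, via~\cite{ayz}\\
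(both theorems) & gap \textsc{LabelCover}, or linear hash families
 & \cite{LZ26}\\
 & remainder modulo an integer & Lemma~\ref{lem:modulus}\\\hline
Sparse 2-\CSP{} & routing in expanders & \cite{GR26}, via~\cite{kmps}\\
(Theorem~\ref{thm:main-eth} only) & routing in Bene\v{s} networks
 & \cite{cdnw}\\
 & cutting sorted lists into blocks & Lemma~\ref{lem:sparse}
\end{tabular}
\caption{Known tools for the two steps, and their replacements.}
\label{tab:comparison}
\end{table}

\paragraph{Connection to earlier techniques.}
Indexing clauses by small unsatisfiable instances is the idea
of~\cite{GR26,LZ26}, and our completeness and soundness arguments
follow~\cite{GR26}. Separating a few integers by a small modulus is classical
fingerprinting. It is also the preliminary step in the hashing scheme of
Fredman, Koml\'os, and Szemer\'edi~\cite{fks}. Our observation is that one can
stop after that step: since $(\log n)^h\le n$ for $h\le\log n/\log\log n$, any
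polylogarithmic range serves as well as $[2h]$. The integral in
Lemma~\ref{lem:modulus} comes from Nair's proof of Chebyshev's
bound~\cite{nair}. Curticapean, D\"oring, Neuen, and Wang~\cite{cdnw} already
proved Marx's bound without expanders, by decomposing a bounded-degree graph
into matchings and routing each through a Bene\v{s} network.
Lemma~\ref{lem:sparse} needs no degree reduction, matchings, or routing. It
lets the constraint graph depend on the input, which is harmless here.

\paragraph{Proof overview.}
The argument for Theorem~\ref{thm:main} is short enough to give in full. Let
$G$ be a $k$-\Clique{} instance with $k\ge2$, with $n$ edges, and without
isolated vertices, so that its vertices can be named by integers in $[2n]$.
Let $h=\lfloor\log n/\log\log n\rfloor$ and $Q=2h^2\lceil\log 2n\rceil+1$. We
may assume $n\ge16$ and $h\ge\binom k2$, since otherwise $n$ is bounded in
terms of $k$.

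\begin{quote}
The candidate sets are the edges of $G$. The universe consists of all pairs
$(q,H)$, where $q\in[Q]$ and $H$ is a $K_k$-free simple graph on $\Z_q$ with
at most $h$ edges. An edge $uv$ covers $(q,H)$ unless
$\{u\bmod q,\ v\bmod q\}$ is an edge of $H$.
\end{quote}

The $\binom k2$ edges of a $k$-clique form a cover: if they all missed
$(q,H)$, their remainders would form a $k$-clique in $H$. Now suppose that $G$
has no $k$-clique, and let $X$ be a set of at most $h$ edges. The product of
the differences between their distinct endpoints is less than $(2n)^{2h^2}$,
so some $q\le Q$ does not divide it (Lemma~\ref{lem:modulus}). Then
$X\bmod q$ is an isomorphic copy of $X$, so $(q,X\bmod q)$ belongs to the
universe, and $X$ misses it. Finally, there are at most
$Q^{2h+1}=(\log n)^{O(h)}=n^{O(1)}$ pairs $(q,H)$ to examine, and each $H$ can
be searched for a clique by trying its at most $2^h\le n$ edge subsets.

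Section~\ref{sec:reduction} states this argument for an arbitrary 2-\CSP{}, so
that it also gives Theorem~\ref{thm:main-eth}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, and $[n]=\{1,\ldots,n\}$.

\begin{definition}[\SetCover{} as a monotone CNF]
We describe a \SetCover{} instance by a CNF $C$ without negations. It has a
Boolean variable for each candidate set, and for each element of the universe
a clause listing the sets that contain that element. Then $\OPT(C)$ is the
least number of true variables in a satisfying assignment, or $+\infty$ if
there is none.
\end{definition}

\begin{definition}[Parameterized 2-\CSP{}]\label{def:csp}
An instance has $m\ge1$ constraints, the $i$-th on an ordered pair $(u_i,v_i)$
of distinct variables, an alphabet $\Sigma=[\sigma]$, and a set
$T\subseteq[m]\times\Sigma^2$ of allowed triples. A triple $(i,a,b)$
\emph{gives} the label $a$ to $u_i$ and the label $b$ to $v_i$. A
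\emph{solution}, over any alphabet, is a set of $m$ triples, one for each
$i\in[m]$, that gives no variable two different labels. The instance is
\emph{satisfiable} if $T$ contains a solution.
\end{definition}

We use two standard facts. Deciding whether a simple graph has a clique on $k$
vertices is $\wone$-hard with parameter $k$~\cite{df95}. By the sparsification
lemma~\cite{ipz}, \hypoeth{} implies that, for some $\delta>0$, no algorithm
solves 3-\SAT{} on formulas with $M$ clauses in time $O(2^{\delta M})$.

The first lemma is needed only for Theorem~\ref{thm:main-eth}.

\begin{lemma}[Sparse 2-\CSP{} from merge sort]\label{lem:sparse}
Let $d\ge1$ and $t=2^d$, let $\varphi$ be a 3-CNF with $M\ge1$ nonempty
clauses, and let $B=3\lceil M/t\rceil$. In time $2^{O(B)}(Mt)^{O(1)}$ one can
build a 2-\CSP{} with $3td$ constraints and alphabet size $2^B$ that is
satisfiable if and only if $\varphi$ is.
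\end{lemma}

\begin{proof}
Spread the clauses evenly over the $t$ leaves of a complete binary tree. For a
node $w$ of height $j$, let $L_w$ list the variables that occur in the clauses
of its subtree, in increasing order of index. This list has at most $2^jB$
entries. Cut it into at most $2^j$ nonempty consecutive \emph{blocks} of
length at most $B$.

Each block of each node is a \CSP{} variable, whose $B$-bit label assigns
truth values to its entries (surplus bits are ignored). Whenever a block $P$
of a node meets a block $P'$ of its parent, add a constraint saying that their
labels agree on $P\cap P'$. If $P$ is the block of a leaf, this constraint
also requires its label to satisfy the clauses of that leaf.

A satisfying assignment of $\varphi$, restricted to the blocks, satisfies all
constraints. Conversely, suppose that all constraints hold. The blocks of the
root define a truth assignment. Every entry of a nonroot block lies in a block
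of the parent, so by induction down the tree all labels agree with this
assignment. At the leaves, this shows that it satisfies $\varphi$.

To count the constraints, scan $L_w$ for a nonroot node $w$ of height $j$.
Since the parent's list is sorted in the same order, the current block of $w$
changes at most $2^j-1$ times and the current block of the parent at most
$2^{j+1}-1$ times. So fewer than $3\cdot2^j$ pairs of their blocks meet. There
are $t/2^j$ nodes of each height $j\in\{0,\ldots,d-1\}$, which gives at most
$3td$ constraints. Repeat one of them to reach exactly $3td$.
\end{proof}

\begin{lemma}[A separating modulus]\label{lem:modulus}
Let $\sigma\ge2$ and $h\ge1$ be integers, and let $A\subseteq[\sigma]$ have at
most $2h$ elements. Then these elements are distinct modulo some positive
integer $q\le2h^2\lceil\log\sigma\rceil+1$.
\end{lemma}

\begin{proof}
Let $s=h^2\lceil\log\sigma\rceil$, and let $D$ be the product of $b-a$ over
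all $a<b$ in $A$. Then $1\le D<\sigma^{2h^2}\le4^s$. Since $x(1-x)\le1/4$, the
number
\[
 D\int_0^1x^s(1-x)^s\,dx=\sum_{j=0}^s(-1)^j\binom sj\frac{D}{s+j+1}
\]
lies strictly between $0$ and $1$. So some denominator $q\le2s+1$ does not
divide $D$, and hence divides none of the differences $b-a$.
\end{proof}

\section{A Modular Reduction from 2-CSP to
\texorpdfstring{$k$-\SetCover{}}{k-SetCover}}\label{sec:reduction}

Take a 2-\CSP{} as in Definition~\ref{def:csp}. By adding unused labels,
assume $\sigma\ge2^{m^2+16}$. Set
\[
 N=m\sigma^2,\qquad
 h=\left\lfloor\frac{\log N}{\log\log N}\right\rfloor,\qquad
 Q=2h^2\lceil\log\sigma\rceil+1.
\]
The padding ensures $h\ge\lfloor\sqrt{\log N}\rfloor\ge m$. For a triple
$\tau=(i,a,b)$, write $\tau\bmod q=(i,\ a\bmod q,\ b\bmod q)$, and extend this
notation to sets of triples.

\paragraph{The construction.}
There are $N$ Boolean variables $x_\tau$, indexed by
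$\tau\in[m]\times\Sigma^2$. For every $q\in[Q]$ and every set
$H\subseteq[m]\times\Z_q^2$ of at most $h$ triples that contains no solution,
the formula $C$ has the clause
\[
 C_{q,H}=\bigvee_{\substack{\tau\in T\\ \tau\bmod q\,\notin\,H}}x_\tau .
\]
Variables indexed outside $T$ occur in no clause, so we may take them to be
false.

\paragraph{Completeness.}
Let $X\subseteq T$ be a solution. For every $q$, the set $X\bmod q$ is again a
solution, so it is not contained in the set $H$ of any clause $C_{q,H}$.
Making the $m$ variables indexed by $X$ true therefore satisfies $C$. Hence
$\OPT(C)\le m$.

\paragraph{Soundness.}
Suppose that $T$ contains no solution, and let $X\subseteq T$ have at most $h$
triples. By Lemma~\ref{lem:modulus}, the labels occurring in $X$ are distinct
modulo some $q\in[Q]$. Let $H=X\bmod q$. If $H$ contained a solution, we could
choose a preimage in $X$ of each of its triples. The labels that these
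preimages give to any one variable would be congruent modulo $q$, hence equal,
so the preimages would form a solution in $T$. Thus $H$ contains no solution,
and $C_{q,H}$ is a clause of $C$. No variable indexed by $X$ occurs in it.
Hence $\OPT(C)\ge h+1>\log N/\log\log N$.

\paragraph{Construction time.}
As $m\le h\le\frac14\log N$, we have $Q\le(\log N)^3$ and
$mQ^2+1\le(\log N)^7$. The number of pairs $(q,H)$ to examine is therefore at
most
\[
 Q\,(mQ^2+1)^h\le(\log N)^{7h+3}\le N^7(\log N)^3 .
\]
We search each $H$ for a solution by trying its at most $2^h\le N$ subsets. So
$C$ is built deterministically in time $O(N^c)$, for an absolute constant $c$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a simple graph $G$ and $k\ge2$, take $k$ variables with the vertices of
$G$ as labels, and constrain every two variables to receive adjacent vertices.
This 2-\CSP{} has $m=\binom k2$ constraints and is satisfiable exactly when
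$G$ has a $k$-clique. The padding depends only on $k$, so the construction
above is an FPT reduction to the stated gap problem, with $N$ sets and
parameter $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-eth}]
Suppose that the gap problem can be solved in time
$f(k)n^{\varepsilon(k)k/\log k}$, where $\varepsilon(k)\to0$. Fix $d$, and let
$t=2^d$ and $m=3td$, so that $m/\log m\le3t$. Given a 3-CNF with $M$ clauses,
apply Lemma~\ref{lem:sparse} and then the construction above. The result has
parameter $m$ and $N=O_d(2^{6M/t})$ sets. After enlarging the absolute
constant $c$ to account for Lemma~\ref{lem:sparse}, we decide satisfiability
in time
\[
 O_d\bigl(N^{c+3t\varepsilon(m)}\bigr)
 =O_d\bigl(2^{(6c/t+18\varepsilon(m))M}\bigr).
\]
The coefficient of $M$ tends to $0$ as $d$ grows, so \hypoeth{} is false.
\end{proof}

\begin{remark}[The gap as a ratio]\label{rem:ratio}
For every positive, nondecreasing, unbounded computable function $\alpha$, it
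is $\wone$-hard to distinguish $\OPT\le k$ from
$\OPT>k\cdot\frac{\log n}{\alpha(k)\log\log n}$. Indeed, choose $r$ with
$\alpha(rm)\ge2m$, pad the alphabet so that $N\ge r$, and take the conjunction
of $r$ copies of $C$ on disjoint variables. Let $k=rm$ and $n=rN\le N^2$. In
the satisfiable case the optimum is at most $k$. Otherwise it exceeds
\[
 r\cdot\frac{\log N}{\log\log N}
 \ \ge\ \frac{k}{2m}\cdot\frac{\log n}{\log\log n}
 \ \ge\ k\cdot\frac{\log n}{\alpha(k)\log\log n}.
\]
\end{remark}

\begingroup\small\raggedright
\endgroup
\end{document}
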